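\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\xP}{{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of the STIV confidence bounds]{A short proof of the confidence bounds for high-dimensional instrumental variables regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Instrumental variables, sparsity, {\em STIV} estimator, confidence sets, self-normalized sums.}

\begin{abstract}
Gautier and Tsybakov obtained confidence bounds for the {\em STIV} estimator with several conic constraints, in a high-dimensional linear model with endogenous regressors. We give a shorter proof of the same bounds, with the same uniformity in the tuning parameters. The conic constraints are written as a single norm. The triangle inequality then bounds the difference between the true and the estimated noise level from both sides, and all the assertions are read from this double inequality. No convex analysis is used. We also show that the tuning constant is incorrect as printed in two of the five distributional scenarios, and we give valid constants for both.
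\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Let $(y_i,x_i,z_i)\in\R\times\R^K\times\R^L$ be independent observations such that
\begin{equation}\label{model}
y_i=x_i^T\beta+u_i,\qquad \E[z_iu_i]=0,\qquad i=1,\dots,n.
\end{equation}
The regressors $x_i$ may be correlated with the errors $u_i$, the instruments $z_i$ may be weak, and $K$ and $L$ may exceed $n$. Gautier and Tsybakov (2018), referred to below as GT, estimate $\beta$ and the noise level jointly by a conic program. They call its solution the {\em STIV} (Self Tuning Instrumental Variables) estimator, or {\em C-STIV} to distinguish it from the version with one conic constraint. Their main result, Theorem 6.5, bounds the estimation error in terms of the \emph{estimated} noise level. It therefore yields confidence sets, with no assumption on the strength of the instruments.

The proof in GT builds on the analysis of the Dantzig selector by Cand\`es and Tao (2007) and Bickel, Ritov and Tsybakov (2009), and on that of the Square-root Lasso by Belloni, Chernozhukov and Wang (2011). To compare the true noise level $\sigma$ with its estimate $\widehat\sigma$, GT differentiate each conic constraint, bound the gradients, and pass to the maximum by the Dubovitsky--Milutin theorem. They then derive and solve two separate implicit inequalities, one for the estimation error and one for $\widehat\sigma$. Gautier and Rose (2021) prove refined bounds for the one-cone estimator, again comparing noise levels by convexity. Related programs are studied by Gautier and Tsybakov (2013), Belloni, Kaul and Rosenbaum (2017) and Belloni, Hansen and Newey (2019). The error bounds for these three programs hold for prescribed penalties and involve an unobserved noise level, so they do not contain the theorem of GT.

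The message of this note is that the theorem follows from the double inequality
$$
\frac{|\Delta_{J^c}|_1-|\Delta_J|_1}{c}\le\sigma-\widehat\sigma\le|\Delta|_1,
$$
where $\Delta$ is the normalized estimation error, $J$ is the support of $\beta$ and $c$ is the penalty on the noise level. Its two outer terms give the cone condition on $\Delta$. After division by $\sigma+\widehat\sigma$, its right half gives the confidence bounds and its left half gives the bound on $\widehat\sigma$. Both halves occur in some form in GT, and comparing residual norms by the triangle inequality is a familiar device for self-normalized conic estimators. The simplification comes from two observations. First, the normalization of GT places the regressors in the unit ball of one norm, which makes the whole differential argument unnecessary. Second, the ratio $(\sigma-\widehat\sigma)/(\sigma+\widehat\sigma)$ replaces both implicit inequalities.

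GT choose their tuning constant $r$ under five distributional scenarios. For Scenarios 2--4 we use the same classical tail bounds as they do. The theorem is not true exactly as printed: the value of $r$ contains a misprint in Scenario 2 and can be too small in Scenario 5. We give counterexamples and prove the theorem with these two values corrected. In Scenario 5 the correction needs no further assumption and leaves the leading term of $r$ unchanged. Proofs are collected in the appendix; that of the main theorem is in Section \ref{sproof}.

\section{Definitions and Notation}\label{s2}
Let $X$ and $Z$ be the matrices with rows $x_i^T$ and $z_i^T$, and let $X_k$ and $Z_l$ be their columns. As in GT, one instrument is the constant, say $Z_1=(1,\dots,1)^T$. Put $Y=(y_1,\dots,y_n)^T$ and $U=Y-X\beta$. Vectors of $\R^n$ are multiplied entry by entry, and $\|v\|_n^2=n^{-1}\sum_iv_i^2$.

The $\ell_p$ norm is written $|\cdot|_p$. For $J\subseteq\{1,\dots,K\}$, the vector $\Delta_J$ agrees with $\Delta$ on $J$ and vanishes elsewhere. The support of $\beta$ is $J(\beta)$, and $\mathcal B_s$ is the set of all $\beta$ that satisfy \eqref{model} and $|J(\beta)|\le s$. It need not be a single point. We write $a_+=\max(a,0)$ and $\Phi$ for the standard normal distribution function. We use $\inf\varnothing=\infty$ and $1/\infty=0$. An upper bound with a vanishing denominator is read as $+\infty$, and a self-normalized sum of the form $0/0$ is read as $0$.

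\section{The {\em STIV} Estimator}\label{s3}
Let $D$ be the diagonal matrix with entries $1/\|X_k\|_n$, and let $A=XD$. Given a set $I\subseteq\{1,\dots,L\}$ that contains $1$, let $W$ be the matrix with columns $W_l=Z_l/m_l$, where
$$
m_l=\max_k\|Z_lA_k\|_n\quad(l\in I),\qquad m_l=\max_i|z_{li}|\quad(l\notin I).
$$
The estimator is defined when these normalizing factors are non-zero. Since $\|A_k\|_n=1$, we have $W_1=Z_1$. Consider the norm
$$
N(v)=\max_{l\in I}\|W_lv\|_n,\qquad v\in\R^n.
$$
All that we need from the normalization is that, for all $k$, $l$ and $v$,
\begin{equation}\label{norm}
N(A_k)\le1,\qquad \|W_lv\|_n\le N(v).
\end{equation}
The first inequality, and the second for $l\in I$, hold by definition. For $l\notin I$ the entries of $W_l$ lie in $[-1,1]$, so $\|W_lv\|_n\le\|W_1v\|_n\le N(v)$.

\begin{definition}
For $r>0$ and $0<c<1$, a {\em STIV} estimator is any minimizer $(\widehat\beta,\widehat\sigma)$ of $|D^{-1}b|_1+c\tau$ over the pairs $(b,\tau)\in\R^K\times(0,\infty)$ such that
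\begin{equation}\label{stiv}
\frac1n\left|W^T(Y-Xb)\right|_\infty\le r\tau,\qquad N(Y-Xb)\le\tau.
\end{equation}
\end{definition}

This is program (3.5) of GT. In their notation, $D={\bf D_X}$, $W={\bf Z}{\bf D}^{(I)}_{\bf Z}$ and $N(Y-Xb)=\max_{l\in I}({\bf D}^{(I)}_{\bf Z})_{ll}\widehat Q_l(b)^{1/2}$. We omit their superscript $(c,I)$.

\section{Sensitivity Characteristics}\label{s4}
The following definitions are those of GT. Let $\Psi=W^TA/n$ and
$$
C_J=\left\{\Delta\in\R^K:\ |\Delta_{J^c}|_1\le\frac{1+c}{1-c}|\Delta_J|_1\right\}.
$$
For $p\in[1,\infty]$ and $J_0\subseteq\{1,\dots,K\}$, the \emph{sensitivity} is
$$
\kappa_{p,J_0,J}=\inf\left\{|\Psi\Delta|_\infty:\ \Delta\in C_J,\ |\Delta_{J_0}|_p=1\right\}.
$$
We abbreviate $\kappa_{1,J}=\kappa_{1,\{1,\dots,K\},J}$ and $\kappa^*_{k,J}=\kappa_{1,\{k\},J}$. By homogeneity,
\begin{equation}\label{sens}
|\Delta_{J_0}|_p\le|\Psi\Delta|_\infty/\kappa_{p,J_0,J}\qquad\text{for all }\Delta\in C_J.
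\end{equation}

Suppose that $J$ is unknown but that $|J|\le s$ for a known $s\ge1$, called a \emph{sparsity certificate}. With $a=2s/(1-c)$, set
$$
\kappa_k^*(s)=\inf\left\{|\Psi\Delta|_\infty:\ \Delta_k=1,\ |\Delta|_1\le a|\Delta|_\infty\right\},
\qquad \kappa_1(s)=\frac1a\min_k\kappa_k^*(s).
$$
These quantities can be computed from the data.

\section{Confidence Sets}\label{s5}
\subsection{Distributional Assumptions and Choice of $r$}\label{s51}
Fix $\alpha\in(0,1)$ and $\beta\in\mathcal B_s$. The constant $r$ is chosen to dominate the self-normalized sums
$$
T_l=\frac{|Z_l^TU|}{n\|Z_lU\|_n},\qquad l=1,\dots,L.
$$

\noindent{\bf Scenario 1.} The $u_i$ are i.i.d.\ and independent of $Z$, with a law known up to scale, and $I$ is fixed. We take for $r$ the conditional $(1-\alpha)$-quantile, given $Z$, of
$$
T^{(I)}=\max\left(\max_{l\in I}T_l,\ \max_{l\notin I}\frac{|W_l^TU|}{n\|U\|_n}\right).
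$$

\noindent{\bf Scenario 2.} The $z_{li}u_i$ are symmetric, and $r=\sqrt{2\log(2L/\alpha)/n}$.

\smallskip
\noindent{\bf Scenario 3.} The $z_{li}u_i$ are symmetric, and $r=-n^{-1/2}\Phi^{-1}\left(9\alpha/(4e^3L)\right)$. GT also assume identical distributions and a bound on $L$, which are not needed.

\smallskip
\noindent{\bf Scenario 4.} For some $\delta\in(0,1]$, the range of the tail bound invoked by GT, we have $0<\E|z_{li}u_i|^{2+\delta}<\infty$ for all $l$ and $i$. We take $r=-n^{-1/2}\Phi^{-1}(\alpha/(2L))$ and assume that
$$
\sqrt n\,r\le d,\qquad\text{where}\quad
d=\min_l\frac{\left(\sum_i\E|z_{li}u_i|^2\right)^{1/2}}{\left(\sum_i\E|z_{li}u_i|^{2+\delta}\right)^{1/(2+\delta)}}.
$$
This is implied by the bound on $L$ in GT. Here the level $\alpha$ is only approximate and is replaced by
$$
\alpha'=\alpha\left(1+A_0\left(\frac{1+\sqrt n\,r}{d}\right)^{2+\delta}\right),
$$
with the absolute constant $A_0$ of \eqref{jsw}. For fixed $\alpha$, we have $\alpha'\to\alpha$ when $\sqrt n\,r/d\to0$.

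\smallskip
\noindent{\bf Scenario 5.} For each $l$ the $z_{li}u_i$ are i.i.d., with $0<\E(z_{li}u_i)^4\le c_4(\E(z_{li}u_i)^2)^2<\infty$. We assume that $t=\log(5L/\alpha)<n/c_4$, which is implied by the bound on $L$ in GT, and take
\begin{equation}\label{r5}
r=\frac{\sqrt{2t}}{\sqrt n-\sqrt{c_4t}}.
\end{equation}

\subsection{The Confidence Bounds}\label{s52}
\begin{theorem}\label{main}
Let $\beta\in\mathcal B_s$, $J=J(\beta)$ and $\sigma=N(U)$. Under Scenario 2, 3 or 5, the following holds with probability at least $1-\alpha$. For all $c\in(0,1)$, all $I$ containing $1$, all {\em STIV} estimators $(\widehat\beta,\widehat\sigma)$, and all $p\in[1,\infty]$, $J_0\subseteq\{1,\dots,K\}$ and $k\in\{1,\dots,K\}$,
\begin{align}
\left|\left(D^{-1}(\widehat\beta-\beta)\right)_{J_0}\right|_p
&\le\frac{2\widehat\sigma r}{\kappa_{p,J_0,J}}\left(1-\frac r{\kappa_{1,J}}\right)_+^{-1},\label{b1}\\
|\widehat\beta_k-\beta_k|
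&\le\frac{2\widehat\sigma r}{\|X_k\|_n\,\kappa^*_{k,J}}\left(1-\frac r{\kappa_{1,J}}\right)_+^{-1},\label{b2}\\
\widehat\sigma&\le\sigma\left(1+\frac r{c\kappa_{1,J,J}}\right)\left(1-\frac r{c\kappa_{1,J,J}}\right)_+^{-1}.\label{b3}
\end{align}
Under Scenario 4 the same is true with $\alpha'$ in place of $\alpha$. Under Scenario 1 it is true for the fixed set $I$.

If a possibly random $\widehat r>0$ is used instead of $r$, in the estimator and in the bounds, the guaranteed probability decreases by at most $\xP(\widehat r<r)$.
\end{theorem}

The nested confidence sets of GT (their Corollary 6.6) follow.

\begin{corollary}\label{cor}
On the event of Theorem \ref{main}, the bounds \eqref{b1} and \eqref{b2} remain true when the sensitivities are replaced by non-negative lower bounds. In particular, for all $k$,
$$
|\widehat\beta_k-\beta_k|\le\frac{2\widehat\sigma r}{\|X_k\|_n\,\kappa^*_k(s)}\left(1-\frac r{\kappa_1(s)}\right)_+^{-1}.
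$$
\end{corollary}

Inequalities \eqref{b1}--\eqref{b3}, and the values of $r$ in Scenarios 1, 3 and 4, are exactly those of GT. In Scenario 2 they print $\log(L/2\alpha)$, whereas their union bound calls for $\log(2L/\alpha)$. In Scenario 5 they propose, with $t_0=\log((2e+1)L/\alpha)$,
\begin{equation}\label{printed}
r'=\sqrt{\frac{2t_0}{n-c_4t_0}}\quad\text{if }n>c_4t_0,\qquad
r''=2\sqrt{\frac{t_0}n}\quad\text{if }n\ge2c_4t_0.
\end{equation}
Section \ref{scounter} shows that coverage can fail with each of these three printed values.

Theorem \ref{main} does justify \eqref{printed} for larger samples. Put $\eta=\sqrt{c_4t_0/n}$. Since $t\le t_0-1/4$, the value \eqref{r5} satisfies $nr^2\le2(t_0-1/4)/(1-\eta)^2$. Hence $r\le r''$ if $n\ge12c_4t_0$, because then $(1-\eta)^2\ge1/2$. Also $r\le\sqrt{2t_0/n}\le r'$ if $n\ge64c_4t_0^3$, because then $t_0(1-\eta)^2\ge t_0-1/4$.

GT further mention a two-stage procedure in which the kurtosis is estimated, and call it approximately valid without quantifying this. The last assertion of Theorem \ref{main} gives two precise versions. An estimated upper bound on the kurtosis can be used in \eqref{r5}, at the cost of the probability that this bound fails. If $n\ge64c_4t_0^3$, any estimate with values in $[0,n/t_0)$ can be used in $r'$ at no cost.

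\section{Appendix}\label{s6}
\subsection{Deviations of Self-normalized Sums}\label{sdev}
Let $\xi_1,\dots,\xi_n$ be independent and centered, and put
$$
S=\sum_i\xi_i,\qquad V^2=\sum_i\xi_i^2,\qquad T=\frac{|S|}{\sqrt n\,V}.
$$
If the $\xi_i$ are symmetric, then for all $r>0$
\begin{equation}\label{sym}
\xP(T>r)\le2e^{-nr^2/2},\qquad \xP(T>r)\le\frac{4e^3}9\Phi(-\sqrt n\,r).
\end{equation}
See Efron (1969) and Pinelis (1994), respectively. Both are bounds for weighted sums of independent random signs, applied conditionally on the $|\xi_i|$, so identical distributions are not required.

Suppose instead that $0<\E|\xi_i|^{2+\delta}<\infty$ for some $\delta\in(0,1]$, and let $d_\xi=(\sum_i\E\xi_i^2)^{1/2}/(\sum_i\E|\xi_i|^{2+\delta})^{1/(2+\delta)}$. Jing, Shao and Wang (2003) show that, for an absolute constant $A_0$ and $0\le\sqrt n\,r\le d_\xi$,
\begin{equation}\label{jsw}
\xP(T>r)\le2\Phi(-\sqrt n\,r)\left(1+A_0\left(\frac{1+\sqrt n\,r}{d_\xi}\right)^{2+\delta}\right).
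\end{equation}

The next lemma serves only to repair Scenario 5. It is proved from first principles in Section \ref{slemma}.

\begin{lemma}\label{kurt}
If the $\xi_i$ are i.i.d.\ and $0<\E\xi_1^4\le c_4(\E\xi_1^2)^2<\infty$, then for $0<t<n/c_4$
$$
\xP\left(T>\frac{\sqrt{2t}}{\sqrt n-\sqrt{c_4t}}\right)\le5e^{-t}.
$$
\end{lemma}

\subsection{Proofs}\label{sproof}
\noindent{\bf Proof of Theorem \ref{main}.}
We work on the event $\mathcal G_I=\{|W^TU|_\infty/n\le r\sigma\}$, which does not depend on $c$. Put $\Delta=D^{-1}(\widehat\beta-\beta)$ and $\widehat U=Y-X\widehat\beta$, so that $U-\widehat U=A\Delta$. The pair $(\beta,\tau)$ satisfies \eqref{stiv} for every $\tau>\sigma$. Optimality of the estimator and $\beta_{J^c}=0$ therefore give
$$
c(\sigma-\widehat\sigma)\ge|D^{-1}\widehat\beta|_1-|D^{-1}\beta|_1\ge|\Delta_{J^c}|_1-|\Delta_J|_1.
$$
On the other hand, $\sigma-\widehat\sigma\le N(U)-N(\widehat U)\le N(A\Delta)\le|\Delta|_1$, since $N(A_k)\le1$. Thus
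\begin{equation}\label{key}
\frac{|\Delta_{J^c}|_1-|\Delta_J|_1}{c}\le\sigma-\widehat\sigma\le|\Delta|_1.
\end{equation}
The inequality between the outer terms says that $\Delta\in C_J$. Moreover, $|\Psi\Delta|_\infty=|W^T(U-\widehat U)|_\infty/n\le r(\sigma+\widehat\sigma)$. By \eqref{sens}, for all $p$ and $J_0$,
\begin{equation}\label{err}
|\Delta_{J_0}|_p\le\frac{r(\sigma+\widehat\sigma)}{\kappa_{p,J_0,J}}.
\end{equation}
Divide \eqref{key} by $\sigma+\widehat\sigma>0$ and bound $|\Delta_J|_1$ and $|\Delta|_1$ by \eqref{err}:
$$
-\frac r{c\kappa_{1,J,J}}\le\rho\le\frac r{\kappa_{1,J}},\qquad\text{where}\quad\rho=\frac{\sigma-\widehat\sigma}{\sigma+\widehat\sigma}.
$$
As $\sigma+\widehat\sigma=2\widehat\sigma/(1-\rho)$, the upper bound on $\rho$ turns \eqref{err} into \eqref{b1}. The case $J_0=\{k\}$ is \eqref{b2}. As $\widehat\sigma(1+\rho)=\sigma(1-\rho)$, the lower bound on $\rho$ gives \eqref{b3}.

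It remains to bound the probability. By \eqref{norm}, $|W_l^TU|/n=T_l\|W_lU\|_n\le T_l\sigma$ and $\|U\|_n\le\sigma$. So $\mathcal G_I$ contains $\{T^{(I)}\le r\}$, which settles Scenario 1. It also contains $\{\max_lT_l\le r\}$, for every $I$. With $\xi_i=z_{li}u_i$, the bounds of Section \ref{sdev} give $\xP(T_l>r)\le\alpha/L$ in Scenarios 2, 3 and 5, and $\xP(T_l>r)\le\alpha'/L$ in Scenario 4. We conclude by summing over $l$. The last assertion holds because $\mathcal G_I$ increases with $r$ and the argument on $\mathcal G_I$ is deterministic.\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
The bounds are non-increasing in the sensitivities. For $\Delta\in C_J$ we have $|\Delta|_1\le2|\Delta_J|_1/(1-c)\le a|\Delta|_\infty$, so $\kappa^*_{k,J}\ge\kappa^*_k(s)$. If also $|\Delta|_1=1$, then $|\Delta_k|\ge1/a$ for some $k$, and $|\Psi\Delta|_\infty\ge\kappa_k^*(s)/a$. Hence $\kappa_{1,J}\ge\kappa_1(s)$.\hfill$\square$

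\subsection{Proof of Lemma \ref{kurt}}\label{slemma}
We treat small values of $V$ separately, as do Bertail, Gautherat and Harari-Kermadec (2008). Scale so that $\E\xi_1^2=1$, and put $w=1-\sqrt{c_4t/n}$ and $R=\max(1,V/\sqrt n)$. The event of the lemma is $\{|S|>\sqrt{2t}\,V/w\}$. If $V\ge w\sqrt n$, then $V/w\ge\sqrt n\,R$. So it is enough to show that
\begin{equation}\label{two}
\xP(V<w\sqrt n)\le e^{-t},\qquad\xP\left(|S|>\sqrt{2tn}\,R\right)\le4e^{-t}.
\end{equation}

The first is a lower-tail bound in the spirit of Maurer (2003). For $\lambda>0$, the inequality $e^{-x}\le1-x/(1+x)$ for $x\ge0$ and the Cauchy--Schwarz inequality give
$$
\E e^{-\lambda\xi_1^2}\le1-\lambda\,\E\frac{\xi_1^2}{1+\lambda\xi_1^2}
\le1-\frac{\lambda}{\E[\xi_1^2(1+\lambda\xi_1^2)]}\le\exp\left(-\frac\lambda{1+\lambda c_4}\right).
$$
Choose $\lambda$ with $1+\lambda c_4=1/w$. By Markov's inequality,
$$
\xP(V<w\sqrt n)\le e^{n\lambda(w^2-w)}=e^{-n(1-w)^2/c_4}=e^{-t}.
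$$

For the second bound we combine a standard peeling argument with the inequality $e^{x-x^2/6}\le1+x+x^2/3$ of Delyon (2009). The latter holds for all real $x$ because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative $x^3/(9+9x+3x^2)$, of the sign of $x$. Applied to $x=\pm\lambda\xi_i$, it gives
\begin{equation}\label{mgf}
\E\exp\left(\lambda|S|-\frac{\lambda^2(V^2+2n)}6\right)\le2\left(1+\frac{\lambda^2}3\right)^ne^{-n\lambda^2/3}\le2.
\end{equation}
For an integer $j\ge0$, let $E_j=\{|S|>\sqrt{2tn}\,R,\ 5^j\le R<5^{j+1}\}$ and take $\lambda=5^{-j}\sqrt{2t/n}$. On $E_j$ the number $x=5^{-j}R$ lies in $[1,5)$, so the exponent in \eqref{mgf} is at least
$$
2t\left(x-\frac{x^2}6-\frac{25^{-j}}3\right)\ge2t\left(\frac56-\frac{25^{-j}}3\right).
$$
Hence $\xP(E_0)\le2e^{-t}$, and $\xP(E_j)\le2e^{-3t/2}$ for $j\ge1$. The events with $1\le j\le t/3$ have total probability at most $(2t/3)e^{-3t/2}\le e^{-t}$. Those with $j>t/3$ are contained in $\{V^2\ge ne^t\}$, whose probability is at most $e^{-t}$ by Markov's inequality. This proves \eqref{two}.\hfill$\square$

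\subsection{Counterexamples for the Printed Values of $r$}\label{scounter}
This section is not used in the proof of Theorem \ref{main}. Take $K=L=1$, $x_i=z_i=1$, $\beta=1$ and $c=1/2$. Then $N=\|\cdot\|_n$ and the sensitivities in \eqref{b2} equal $1$. Let $\bar u$ and $v^2$ be the empirical mean and variance of the errors. Assume that $r<1/2$, $v>0$ and $1+\bar u>r\sigma_0$, where $\sigma_0=v/\sqrt{1-r^2}$. For $b>0$ and $h=1+\bar u-b$, the {\em STIV} criterion minimized over $\tau$ equals
$$
1+\bar u-h+\frac12\max\left(\sqrt{v^2+h^2},\ \frac{|h|}r\right).
$$
It decreases for $h<r\sigma_0$ and increases for $h>r\sigma_0$. Since the program is convex, $\widehat\beta=1+\bar u-r\sigma_0$ and $\widehat\sigma=\sigma_0$. Thus \eqref{b2} reads
\begin{equation}\label{loc}
|\bar u-r\sigma_0|\le\frac{2r\sigma_0}{1-r}.
\end{equation}

\noindent{\bf Scenario 2.} Let $n=3$, let the $u_i$ be independent random signs, and let $r=\sqrt{2\log(L/(2\alpha))/n}$. Then $r\to0$ as $\alpha\uparrow1/2$. With probability $3/4$ we have $|\bar u|=1/3$ and $v^2=8/9$. So \eqref{loc} fails with probability at least $3/4>\alpha$ when $\alpha$ is close enough to $1/2$.

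\smallskip
\noindent{\bf Scenario 5.} Let $u_i=B_i-q$, where the $B_i$ are independent Bernoulli variables with mean $q=60/n\le1/2$. The kurtosis is $1/(q(1-q))-3\le1/q$, so $c_4=n/60$ is admissible. Take $\alpha=(2e+1)e^{-30}$. Then $t_0=30$ and $n=2c_4t_0$, and both values in \eqref{printed} equal $\sqrt{120/n}$. Use this value for $r$. On the event $\{\sum_iB_i=15\}$ we have $n\bar u=-45$, and $nr\sigma_0\to\sqrt{1800}<45$ as $n\to\infty$. So \eqref{loc} fails on this event for large $n$. Its probability tends to
$$
e^{-60}\,\frac{60^{15}}{15!}>3\cdot10^{-12},\qquad\text{whereas}\qquad\alpha<7\cdot10^{-13}.
$$

This level is extreme, but the statement in GT allows it. The error lies in their Theorem 11.7, which claims an exponent close to $nr^2/2$ for small $r$. It is derived there from an inequality of Bertail, Gautherat and Harari-Kermadec (2008) whose exponent, as quoted in GT, is at most $nr^2/4$. The example does not contradict that inequality.

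\end{document}
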